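\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Minimal Newton strata in Kottwitz-Rapoport strata]{Minimal Newton strata in Kottwitz-Rapoport strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{abstract}
We show that every parahoric double coset of a reductive group over a local field has a smallest Newton stratum, and that its Newton point is the projection of an explicit vector onto an explicit polyhedral cone. The proof is a short induction which does not use the known non-emptiness criteria for affine Deligne-Lusztig varieties. For Siegel modular varieties of any parahoric level, we deduce the highest Newton polygon on each Kottwitz-Rapoport (KR) stratum, and a graph criterion for the stratum to contain a supersingular point. At Iwahori level, the proportion of KR strata with this property tends to $1/e$ as the genus $g$ grows. Among those of $p$-rank zero, the proportion of exceptions is $\exp(-(1+o(1))\sqrt{2g\log g})$. We also characterize the parahoric double cosets which lie in a single $\sigma$-conjugacy class.
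\end{abstract}

\maketitle

\section*{Introduction}

The special fiber of a Shimura variety with parahoric level structure carries the Kottwitz-Rapoport (KR) stratification, which governs its singularities, and the Newton stratification, which is defined by isogeny classes of $p$-divisible groups. The first is indexed by double cosets $\mathcal K\dot w\mathcal K$ of a parahoric subgroup, and the second by $\sigma$-conjugacy classes $[b]$. Their incidence is controlled by the affine Deligne-Lusztig varieties $X_{K,w}(b)$, which are non-empty exactly when $[b]$ meets $\mathcal K\dot w\mathcal K$. In this paper we determine how close to the basic class the Newton point can get on a given double coset.

At hyperspecial level the classes which occur are described by Mazur's inequality and its converse \cite{KR03,Gashi}. At Iwahori level, G\"ortz, He and Nie \cite{GHN15} decided when the basic class occurs, as conjectured by G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR}. A second form of their criterion is due to Lim \cite{Lim} and Schremmer \cite{Schremmer}. Building on \cite{GHN15}, Viehmann \cite{Viehmann} showed that an Iwahori double coset has a smallest class, and described it through a minimal parabolic subgroup $P$ for which $w$ is a $P$-alcove element. For the remaining parahoric subgroups, He \cite{He16} remarks that the basic case can be deduced from the Iwahori case, and that very little is known for other classes.

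Our main result, Theorem \ref{thm:main}, holds for every connected reductive group and every level. To a double coset we attach a polyhedral cone $C_K(w)$, cut out by the walls which separate the base alcove from its image under $w$. The double coset has a smallest class, whose Newton point is conjugate to the point of $C_K(w)$ nearest to the Newton vector of $w$. In particular, the basic class occurs if and only if $C_K(w)$ is a linear subspace. No search through parabolic subgroups, or through the Iwahori double cosets inside $\mathcal K\dot w\mathcal K$, is involved.

The proof, given in Sections \ref{sec:setting} and \ref{sec:proof}, rests on the Deligne-Lusztig reduction and on the theorem of He and Nie \cite{HN} on elements of minimal length. Each step of the reduction has two branches. The main observation is that one of the two always leaves the cone unchanged. The obstruction expressed by the cone is the $P$-alcove obstruction of \cite{GHKR}, whose compatibility with the reduction is also central to \cite{GHN15}. However, we use no result of \cite{GHKR,GHN15,Viehmann}, so the argument also gives a new treatment of the Iwahori case.

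For Siegel modular varieties, the KR strata contained in the supersingular locus were classified by G\"ortz and Yu \cite{GY10,GY12} and by G\"ortz and Hoeve \cite{GHo}, and Hartwig \cite{Hartwig} compared the stratifications in genus $3$. Theorem \ref{thm:siegel} gives, in every genus and at every parahoric level, the highest Newton polygon on a KR stratum as a convex hull. It also says that the stratum has a supersingular point if and only if every arrow of a certain ``nesting graph'' lies on a directed cycle. The closest earlier statements concern Ekedahl-Oort strata at hyperspecial level. For these, Muller \cite{Muller} expresses the criterion of \cite{Schremmer} by a directed graph on the cycles of a permutation, and Shimada \cite{Shimada} expresses it by a cone of fixed vectors, of the same kind as ours.

In Section \ref{sec:count} we count the KR strata of Iwahori level which meet the supersingular locus. By Theorem \ref{thm:count}, their proportion tends to $1/e$, and the proportion of strata of $p$-rank zero without a supersingular point is
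\begin{equation*}
    \exp\left(-(1+o(1))\sqrt{2g\log g}\right).
\end{equation*}
For Ekedahl-Oort strata the corresponding proportion tends to zero by \cite{Muller,Shimada}, but only at the rate $1/g$ by \cite{Muller}.

Section \ref{sec:constant} applies the same induction to decide when a double coset lies in a single $\sigma$-conjugacy class, basic or not. When it does not, we give a necessary condition for a class to occur, but we do not determine all the classes above the smallest one.

\section{Kottwitz-Rapoport stratification and nesting graphs}\label{sec:siegel}

When speaking of Siegel modular varieties, we fix an odd prime $p$ and an integer $g\geq 1$, and we put $n=2g$. Newton polygons are convex and run from $(0,0)$ to $(n,g)$, so that the supersingular polygon is the highest one.

\subsection{The Kottwitz-Rapoport stratification}

We realize the Iwahori-Weyl group of $\mathrm{GSp}_{2g}$ as the group of bijections $w:\Z\to\Z$ such that, for some integer $c(w)$,
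\begin{equation*}
    \forall i\in\Z,\qquad w(i+n)=w(i)+n,\qquad w(i)+w(1-i)=1+c(w)n.
\end{equation*}
We write $w=[w(1),\ldots,w(n)]$. For $0\leq i\leq g$, the simple reflection $s_i$ exchanges $j$ and $j+1$ for all $j\equiv\pm i \bmod n$. By \cite{KR00}, the admissible set of the Siegel cocharacter is
\begin{equation*}
    \Adm=\{w \mid c(w)=1 \text{ and } i\leq w(i)\leq i+n \text{ for all } i\}.
\end{equation*}

Let $K\subsetneq\{s_0,\ldots,s_g\}$, and let $W_K$ be the finite group it generates. We denote by $\mathcal A_K$ the Siegel modular variety over $\overline{\mathbb F}_p$ with parahoric level of type $K$ at $p$ and sufficiently small level away from $p$. Iwahori level corresponds to $K=\emptyset$. The KR strata $\mathcal A_{K,w}$ are indexed by the double cosets $W_KwW_K$ with $w\in\Adm$, see \cite{HR}. By Ng\^o and Genestier \cite{NG}, the $p$-rank is constant on $\mathcal A_{\emptyset,w}$, and equals half the number of fixed points of $w$ on $\Z/n\Z$.

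\subsection{The nesting graph of an admissible element}

Fix $K$ and $w\in\Adm$. For a subset $A\subseteq\Z/n\Z$, put
\begin{equation*}
    \theta(A)=\frac1n\sum_{i\in A}(w(i)-i).
\end{equation*}

\begin{definition}
A \textit{cluster} is an orbit in $\Z/n\Z$ of the group generated by $w$ and $W_K$. An integer $l$ is \textit{nested} in an integer $k$ if $k<l$ and $w(l)<w(k)$. The \textit{nesting graph} $\Gamma_K(w)$ has the clusters as vertices. Whenever $l$ is nested in $k$ and their clusters differ, it has an arrow from the cluster of $k$ to the cluster of $l$. A subset of $\Z/n\Z$ is \textit{closed} if it is a union of clusters and no arrow leaves it.
\end{definition}

\begin{theorem}\label{thm:siegel}
Let $\mathcal N_K(w)$ be the lower convex hull of the points $(|A|,\theta(A))$, where $A$ runs over the closed subsets of $\Z/n\Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item The polygon $\mathcal N_K(w)$ is the Newton polygon of a point of $\mathcal A_{K,w}$, and every Newton polygon occurring on $\mathcal A_{K,w}$ lies on or below it.
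    \item The stratum $\mathcal A_{K,w}$ meets the supersingular locus if and only if every arrow of $\Gamma_K(w)$ lies on a directed cycle.
\end{enumerate}
\end{theorem}

\subsection{Examples}

\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $g=3$, $K=\emptyset$ and $w=[3,6,5,8,7,10]$. The only arrow goes from the cluster $\{2,4,6\}$ to the cluster $\{1,3,5\}$, and $\theta(\{1,3,5\})=1$. Thus $\mathcal N_K(w)$ has slopes $1/3$ and $2/3$. The stratum has $p$-rank zero but no supersingular point.
\item For the same $w$ and $K=\{s_0\}$ there is a single cluster, so the stratum has a supersingular point.
\item Let $g=3$, $K=\emptyset$ and $w=[2,3,7,6,10,11]$. The clusters are $\{1,2,3\}$ and $\{4,5,6\}$, and $\theta$ takes the same values on them as in (a). This time $4$ is nested in $3$ and $7$ is nested in $6$. There are arrows in both directions, so the stratum has a supersingular point.
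\item Let $g=6$ and $K=\{s_1,s_3,s_5\}$. Put $w(i)=i+4$ if $i\equiv1,2 \bmod 4$, and $w(i)=i+8$ otherwise. There are two clusters and one arrow, and $\mathcal N_K(w)$ has slopes $1/3$ and $2/3$.
\end{enumerate}

\section{Parahoric double cosets}\label{sec:setting}

\subsection{Affine roots and Newton points}

Let $F$ be a non-archimedean local field, $L$ the completion of its maximal unramified extension, and $\sigma$ the Frobenius of $L/F$. Let $G$ be a connected reductive group over $F$. In the building of $G_{\mathrm{ad}}$ over $L$, fix a $\sigma$-stable apartment $\mathscr A$ containing a $\sigma$-stable alcove $\mathfrak a$. Let $I\subset G(L)$ be the Iwahori subgroup of $\mathfrak a$. We write $\widetilde W$ for the Iwahori-Weyl group, $W_a$ for the affine Weyl group, $W_0$ for the finite Weyl group, $\widetilde S$ for the set of simple reflections and $\ell$ for the length. A representative of $w\in\widetilde W$ in $G(L)$ is denoted by $\dot w$.

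Let $V$ be the vector space of translations of $\mathscr A$. A bar denotes the linear part of an affine map. There is a reduced root system $\Sigma\subset V^*$ such that, with a special vertex as origin, the walls are the zero sets of the \textit{affine roots} $\alpha+k$, for $\alpha\in\Sigma$ and $k\in\Z$. Both $\widetilde W$ and $\sigma$ permute the affine roots. Hence their linear parts preserve the inner product
\begin{equation*}
    (v,v')=\sum_{\alpha\in\Sigma^+}\alpha(v)\alpha(v'),
\end{equation*}
where $\Sigma^+$ is a set of positive roots. For $s\in\widetilde S$, let $a_s$ be the affine root which vanishes on the wall of $s$ and is positive on $\mathfrak a$. For $v\in V$, let $v^+$ be the dominant element of $W_0v$.

Let $w\in\widetilde W$, and consider the affine map $f=w\sigma$ of $\mathscr A$. Some power $f^r$ with $r\geq1$ is a translation, say by $r\nu_w$. The \textit{Newton vector} $\nu_w$ belongs to
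\begin{equation*}
    V_w=\{v\in V\mid \bar fv=v\}.
\end{equation*}

Let $B(G)$ be the set of $\sigma$-conjugacy classes of $G(L)$. By \cite{Kottwitz}, a class $[b]$ is determined by its Kottwitz invariant $\kappa(b)$ and by the image $\nu(b)\in V$ of its dominant Newton point. The orbit $W_0\nu(b)$ is stable under $\bar\sigma$, and $[b]$ is basic if and only if $\nu(b)=0$. We normalize signs so that $\nu(\dot w)=\nu_w^+$, see \cite{He16} Section 2. One has $[b]\leq[b']$ if and only if $\kappa(b)=\kappa(b')$ and $\nu(b)$ lies in the convex hull of $W_0\nu(b')$.

\subsection{The cone of a double coset}

Let $K\subset\widetilde S$ be a $\sigma$-stable subset generating a finite group $W_K$, and let $\mathcal K\supseteq I$ be the associated parahoric subgroup. We put
\begin{align*}
    X_{K,w}(b)&=\{h\mathcal K\in G(L)/\mathcal K\mid h^{-1}b\sigma(h)\in\mathcal K\dot w\mathcal K\},\\
    B_K(w)&=\{[b]\in B(G)\mid X_{K,w}(b)\neq\emptyset\}.
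\end{align*}
All the classes in $B_K(w)$ have Kottwitz invariant $\kappa(\dot w)$.

\begin{definition}
Let $\Inv(w)$ be the set of the $\ell(w)$ affine roots which are negative on $\mathfrak a$ and positive on $w\mathfrak a$. We define
\begin{equation*}
    C_K(w)=\{v\in V_w\mid \bar a_s(v)=0 \text{ for } s\in K,\ \ \bar a(v)\geq0\text{ for } a\in\Inv(w)\},
\end{equation*}
and we let $\eta_K(w)$ be the point of this closed convex cone nearest to $\nu_w$.
\end{definition}

When $K=\emptyset$ we simply write $B(w)$, $C(w)$ and $\eta(w)$.

\begin{theorem}\label{thm:main}
The cone $C_K(w)$ and the vector $\eta_K(w)$ depend only on $W_KwW_K$, and the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item The set $B_K(w)$ has a smallest element, and its Newton point is $\eta_K(w)^+$.
    \item For every $[b]\in B_K(w)$, there is $\xi\in W_0\nu(b)$ such that $\xi-\nu_w$ is orthogonal to $C_K(w)$.
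    \item If $b$ is basic and $\kappa(b)=\kappa(\dot w)$, then $X_{K,w}(b)\neq\emptyset$ if and only if $C_K(w)$ is a linear subspace of $V$.
\end{enumerate}
\end{theorem}

\subsection{The Deligne-Lusztig reduction}

We use the following known results. Part (i) is due to He and Nie \cite{HN}, part (ii) to He \cite{He14}, and part (iii) is the reduction method in the form of \cite{GHe}. They are collected in \cite{He16} Section 2, see also \cite{HeSurvey}. An element $x\in\widetilde W$ is \textit{$\sigma$-straight} if $\ell(x)=\sum_{\alpha\in\Sigma^+}|\alpha(\nu_x)|$.

\begin{theorem}\label{thm:reduction}
Let $w\in\widetilde W$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item By a sequence of moves $y\mapsto sy\sigma(s)$ with $s\in\widetilde S$, none of which increases the length, one can transform $w$ into an element $ux$ of minimal length in its $\sigma$-conjugacy class, where $x$ is $\sigma$-straight and $u\in W_J$ for a subset $J\subset\widetilde S$ with $W_J$ finite and $x\sigma(J)x^{-1}=J$.
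    \item If $w$ has minimal length in its $\sigma$-conjugacy class, then $B(w)=\{[\dot w]\}$.
    \item Let $s\in\widetilde S$ and $w'=sw\sigma(s)$. If $\ell(w')=\ell(w)$, then $B(w)=B(w')$. If $\ell(w')=\ell(w)-2$, then $B(w)=B(w')\cup B(sw)$.
\end{enumerate}
\end{theorem}

\section{Proof of the formula for the smallest class}\label{sec:proof}

Throughout this section, $f$ denotes the affine map $w\sigma$. Note that $f\mathfrak a=w\mathfrak a$.

\subsection{The cone under simple reflections}

Consider the linear form
\begin{equation*}
    \lambda_w=\sum_{a\in\Inv(w)}\bar a\in V^*.
\end{equation*}

\begin{lemma}\label{lem:sum}
For all $v\in V_w$, we have $\lambda_w(v)=(\nu_w,v)$.
\end{lemma}

\begin{proof}
For two alcoves $\mathfrak c$ and $\mathfrak c'$, let $D(\mathfrak c,\mathfrak c')$ be the sum of the $\bar a$ over the affine roots $a$ which are negative on $\mathfrak c$ and positive on $\mathfrak c'$. If $k_\alpha(\mathfrak c)$ is the integer part of $\alpha$ on $\mathfrak c$, then
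\begin{equation*}
    D(\mathfrak c,\mathfrak c')=\sum_{\alpha\in\Sigma^+}\left(k_\alpha(\mathfrak c')-k_\alpha(\mathfrak c)\right)\alpha.
\end{equation*}
Since $\bar fv=v$, we have $D(f^i\mathfrak a,f^{i+1}\mathfrak a)(v)=\lambda_w(v)$ for all $i$. Choose $r\geq 1$ such that $f^r$ is a translation. Summing over $0\leq i<r$ gives $r\lambda_w(v)=D(\mathfrak a,\mathfrak a+r\nu_w)(v)=r(\nu_w,v)$.
\end{proof}

Consequently $\eta_K(w)$ is the unique point of $C_K(w)$ at which $2\lambda_w(v)-(v,v)$ is maximal. It depends only on the cone and on the restriction of $\lambda_w$ to the cone.

\begin{lemma}\label{lem:moves}
Let $s\in\widetilde S$, and put $\alpha=\bar a_s$ and $w'=sw\sigma(s)$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item Let $y=sw$ or $y=w\sigma(s)$. Then $V_y\cap\ker\alpha=V_w\cap\ker\alpha$, the forms $\lambda_y$ and $\lambda_w$ agree on this space, and $C(y)\cap\ker\alpha=C(w)\cap\ker\alpha$.
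    \item The root $\alpha$ vanishes identically on $V_w$ or on $V_{sw}$.
    \item If $\ell(w')=\ell(w)$, then $C(w')=\bar sC(w)$ and $\nu_{w'}=\bar s\nu_w$.
    \item If $\ell(w')=\ell(w)-2$, then $C(w)=C(w')\cap\ker\alpha=C(sw)\cap\ker\alpha$. Moreover, $C(w)$ is equal to $C(w')$ or to $C(sw)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only affine roots with different signs on $\mathfrak a$ and $s\mathfrak a$ are $\pm a_s$. Likewise, the only ones with different signs on $f\mathfrak a$ and $fs\mathfrak a=w\sigma(s)\mathfrak a$ are $\pm fa_s$. Thus $s\Inv(sw)$ is obtained from $\Inv(w)$ by
\begin{equation}\label{eq:left}
    \text{adding } a_s \quad\text{or}\quad\text{removing } -a_s,
\end{equation}
and $\Inv(w\sigma(s))$ is obtained from $\Inv(w)$ by
\begin{equation}\label{eq:right}
    \text{adding } -fa_s \quad\text{or}\quad\text{removing } fa_s.
\end{equation}
The set $s\Inv(w')$ is obtained by an operation \eqref{eq:left} followed by an operation \eqref{eq:right}. The linear parts of $a_s$ and of $fa_s$ both restrict to $\alpha$ on $V_w$. Since $w'\sigma=sfs$, we also have $V_{w'}=\bar sV_w$ and $\nu_{w'}=\bar s\nu_w$.

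(i) The map $y\sigma$ is $sf$ or $fs$, and $\bar s$ is the identity on $\ker\alpha$. This gives the first equality. The other assertions follow because the linear part of the root which is added or removed vanishes on $V_w\cap\ker\alpha$.

(ii) Let $v\in V_w$ and $v'\in V_{sw}$, so that $\bar fv'=\bar sv'=v'-\alpha(v')\alpha^\vee$. Then
\begin{equation*}
    (v,v')=(\bar fv,\bar fv')=(v,v')-\alpha(v')(v,\alpha^\vee).
\end{equation*}
Hence $\alpha(v)\alpha(v')=0$ for all such $v$ and $v'$.

(iii) As the lengths agree, either $a_s$ is added and $fa_s$ is removed, or $-a_s$ is removed and $-fa_s$ is added. In both cases,
\begin{equation}\label{eq:orbits}
    \Inv(w) \text{ and } s\Inv(w') \text{ meet the same orbits of } f \text{ on the affine roots.}
\end{equation}
They therefore impose the same inequalities on $V_w$.

(iv) Here two roots are removed, so $-a_s$ and $fa_s$ both belong to $\Inv(w)$. It follows that $C(w)\subseteq\ker\alpha$, and the first assertion is obtained by applying (i) twice. By (ii), the root $\alpha$ vanishes on $V_{w'}=\bar sV_w$ or on $V_{sw}$, which gives the second.
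\end{proof}

\subsection{Iwahori double cosets}

\begin{lemma}\label{lem:finite}
Let $R\subset W_a$ be a finite subgroup normalized by $f$. Then the linear parts of the elements of $R$ fix $\nu_w$, and $\nu_{uw}=\nu_w$ for all $u\in R$.
\end{lemma}

\begin{proof}
Choose $r\geq1$ such that $f^r$ and $(uf)^r$ are translations. The fixed points of $R$ form a non-empty affine subspace stable under $f^r$, whence the first claim. The translation $(uf)^rf^{-r}$ lies in $R$, so it is trivial.
\end{proof}

\begin{lemma}\label{lem:end}
Let $w=ux$ and $J$ be as in Theorem \ref{thm:reduction} \textup{(i)}. Then $\nu_w\in C(w)$. If $a\in\Inv(w)$ and $\bar a(\nu_w)=0$, then the reflection in the wall of $a$ belongs to $W_J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite} applied to $x$, we have $\nu_w=\nu_x$ and this vector is fixed by $W_J$. Choose $r\geq 1$ such that $(x\sigma)^r$ is a translation. Concatenating minimal galleries between the successive alcoves $(x\sigma)^i\mathfrak a$, we obtain a gallery of length $r\ell(x)$ from $\mathfrak a$ to $\mathfrak a+r\nu_x$. It is minimal because $x$ is $\sigma$-straight, so it crosses no wall twice. Thus every $a\in\Inv(x)$ is positive on $\mathfrak a+r\nu_x$, and $\bar a(\nu_x)>0$. By \eqref{eq:left}, an element of $\Inv(ux)$ either lies in $u\Inv(x)$ or defines a reflection of $W_J$. Its linear part is positive at $\nu_x$ in the first case, and zero in the second.
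\end{proof}

\begin{proposition}\label{prop:iwahori}
Let $w\in\widetilde W$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item Some class in $B(w)$ has Newton point $\eta(w)^+$.
    \item For every $[b]\in B(w)$, there is $\xi\in W_0\nu(b)$ such that $(\xi,v)=\lambda_w(v)$ for all $v\in C(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\ell(w)$. By Lemma \ref{lem:sum}, Lemma \ref{lem:moves} (iii) and Theorem \ref{thm:reduction} (iii), both statements are invariant under the moves $w\mapsto sw\sigma(s)$ which preserve the length. By Theorem \ref{thm:reduction} (i), two cases remain.

In the first case, $w=ux$ is as in Lemma \ref{lem:end}. Then $B(w)=\{[\dot w]\}$ and $\eta(w)=\nu_w$, and we may take $\xi=\nu_w$.

In the second case, $w'=sw\sigma(s)$ has length $\ell(w)-2$ for some $s\in\widetilde S$, and $B(w)=B(w')\cup B(sw)$. By Lemma \ref{lem:moves} (i) and (iv), the cone $C(w)$ is contained in both $C(w')$ and $C(sw)$, and the forms $\lambda_w$, $\lambda_{w'}$ and $\lambda_{sw}$ agree on it. Hence (ii) follows from the induction hypothesis. Moreover, $C(y)=C(w)$ for some $y\in\{w',sw\}$. For this $y$ we have $\eta(y)=\eta(w)$ and $B(y)\subseteq B(w)$, which gives (i).
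\end{proof}

\subsection{Passage to parahoric level}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sigma(K)=K$, Lemma \ref{lem:moves} (i) shows that the cone $C=C_K(w)$ and the restriction of $\lambda_w$ to $C$ depend only on $W_KwW_K$. So does $\eta=\eta_K(w)$. The set $B_K(w)$ is the union of the $B(y)$ for $y\in W_KwW_K$, and $C\subseteq C(y)$ for each such $y$. Therefore (ii) follows from Proposition \ref{prop:iwahori} (ii) and Lemma \ref{lem:sum}.

For (i), we may choose $w$ in its double coset so that $\dim V_w$ is minimal. Suppose that $\bar a_s$ does not vanish on $V_w$ for some $s\in K$. Lemma \ref{lem:moves} (i) and (ii) then give $V_{sw}=V_w\cap\ker\bar a_s$, contradicting minimality. Hence $C=C(w)$, and Proposition \ref{prop:iwahori} (i) provides a class in $B_K(w)$ with Newton point $\eta^+$.

Now let $[b]\in B_K(w)$ be arbitrary, and take $\xi$ as in (ii). Let $H$ be the finite group generated by $\bar f$ and by the reflections in the roots $\alpha\in\Sigma$ such that $\alpha(\eta)=0$. Its space of invariants $V^H$ contains $\eta$ and is contained in $V_w$. Let $v\in V^H$. For every $a\in\Inv(w)$, either $\bar a(\eta)>0$ or $\bar a(\eta)=\bar a(v)=0$. Thus $\eta+tv\in C$ for all real $t$ close to $0$. This implies that $v$ is orthogonal to $\nu_w-\eta$, by the definition of $\eta$, and to $\xi-\nu_w$, by (ii). Hence $\eta$ is the orthogonal projection of $\xi$ to $V^H$, that is
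\begin{equation*}
    \eta=\frac1{|H|}\sum_{h\in H}h\xi.
\end{equation*}
The group $H$ preserves $W_0\nu(b)$, so $\eta$ lies in the convex hull of this orbit. This proves (i).

By (i), the basic class belongs to $B_K(w)$ if and only if $\eta=0$, which means that $\lambda_w\leq0$ on $C$. As $\lambda_w$ is the sum of the forms $\bar a$ for $a\in\Inv(w)$, all non-negative on $C$, this happens exactly when they all vanish on $C$. That is the case if and only if $C=-C$, and (iii) follows.
\end{proof}

\subsection{The Siegel case}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
The Siegel modular varieties satisfy the axioms of He and Rapoport, see \cite{HR} Section 7. Under these axioms, the classes occurring on $\mathcal A_{K,w}$ are exactly those of $B_K(w)$, see \cite{HR} Section 4 and \cite{GHN19} Lemma 7.6. It remains to make Theorem \ref{thm:main} explicit for $G=\mathrm{GSp}_{2g}$, where $\sigma$ acts trivially on $\mathscr A$.

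We identify $\mathscr A$ with the space of maps $x:\Z\to\R$ such that $x(i+n)=x(i)+1$ and $x(1-i)=-x(i)$, with the action $(wx)(i)=x(w^{-1}(i))+c(w)/2$. The affine roots are the functions $x(j)-x(i)$ with $i\not\equiv j \bmod n$, and $\mathfrak a$ consists of the increasing maps. The space $V\subset\R^{\Z/n\Z}$ is the fixed space of the involution $(\iota v)(i)=-v(1-i)$, and its inner product is proportional to the standard one. A vector $v\in V$ corresponds to the polygon with slopes $1/2-v(i)$. For every $w$-stable subset $A\subseteq\Z/n\Z$, we have
\begin{equation}\label{eq:theta}
    \sum_{i\in A}\nu_w(i)=\frac{|A|}2-\theta(A).
\end{equation}
The elements of $\Inv(w)$ are the functions $x(w(l))-x(w(k))$ with $l$ nested in $k$. Therefore $C_K(w)=\widetilde C\cap V$, where $\widetilde C$ is the cone of all functions on $\Z/n\Z$ which are constant on clusters and non-decreasing along arrows. The map $i\mapsto1-i$ permutes the clusters and reverses the arrows, so $\iota$ preserves $\widetilde C$. Since $\iota$ fixes $\nu_w$, the point of $\widetilde C$ nearest to $\nu_w$ lies in $V$, and it is equal to $\eta=\eta_K(w)$.

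Part (i) is now the usual convex minorant description of an isotonic regression. If $A$ is closed, its indicator function $\mathbf 1_A$ lies in $\widetilde C$, so $\sum_{i\in A}(\nu_w(i)-\eta(i))\leq0$. By \eqref{eq:theta}, this reads
\begin{equation*}
    \theta(A)\geq\sum_{i\in A}\left(\tfrac12-\eta(i)\right).
\end{equation*}
Hence $(|A|,\theta(A))$ lies on or above the polygon of $\eta$. If $A=\{i\mid\eta(i)\geq t\}$ for some real $t$, then $A$ is closed and $\eta-\varepsilon\mathbf 1_A\in\widetilde C$ for small $\varepsilon>0$, so equality holds. These sets account for all the vertices of the polygon of $\eta$, which is therefore $\mathcal N_K(w)$.

For (ii), if every arrow lies on a directed cycle, then the elements of $\widetilde C$ are constant along arrows, and $C_K(w)$ is a linear subspace. Otherwise, take an arrow lying on no directed cycle, and let $A$ be the smallest closed set containing its head. Then $A$ does not contain its tail. The vector $v=\mathbf 1_A+\iota\mathbf 1_A\in C_K(w)$ increases strictly along this arrow, so $-v\notin C_K(w)$.
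\end{proof}

\section{Counting the KR strata with a supersingular point}\label{sec:count}

In this section $K=\emptyset$. Let $D_g$ be the number of KR strata of $p$-rank zero, and let $N_g\leq D_g$ be the number of KR strata meeting the supersingular locus.

\begin{theorem}\label{thm:count}
As $g\to\infty$, we have
\begin{equation*}
    1-\frac{N_g}{D_g}=\exp\left(-(1+o(1))\sqrt{2g\log g}\right).
\end{equation*}
In particular, $N_g\sim e^{-1/2}\,2^gg!$ and $N_g/|\Adm|\to1/e$.
\end{theorem}

We first restate the problem in terms of a random signed permutation, and then prove the two bounds separately.

\subsection{Signed permutations with forbidden positions}

We identify $\Z/n\Z$ with $\{1,\ldots,n\}$ and put $i^*=n+1-i$. A \textit{signed permutation} of a $*$-stable subset is a permutation commuting with $*$. Let $\pi$ be a signed permutation of $\{1,\ldots,n\}$. An admissible lift $w$ of $\pi$ satisfies $w(i)=\pi(i)$ if $\pi(i)>i$, and $w(i)=\pi(i)+n$ if $\pi(i)<i$. For each fixed pair $\{i,i^*\}$ there are two choices. Thus the strata of $p$-rank zero correspond bijectively to the $\pi$ without fixed points, and inclusion-exclusion gives
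\begin{equation*}
    D_g=2^gg!\sum_{k=0}^g\frac{(-1/2)^k}{k!},\qquad |\Adm|=\sum_{k=0}^g\binom gk2^kD_{g-k}=2^gg!\sum_{k=0}^g\frac{(1/2)^k}{k!}.
\end{equation*}
We call $\pi$ \textit{exceptional} if it has no fixed point and its stratum has no supersingular point. Let $P_g$ be the probability that a uniformly random signed permutation is exceptional. By the formulas above, Theorem \ref{thm:count} reduces to the estimate $-\log P_g\sim\sqrt{2g\log g}$.

\begin{lemma}\label{lem:permanent}
If $M$ is an $m\times m$ matrix with entries in $[0,1]$, then
\begin{equation*}
    \frac{\mathrm{per}(M)}{m!}\leq e^2m\exp\Big(-\frac1m\sum_{i,j}(1-M_{ij})\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $X$ be a random matrix with independent entries in $\{0,1\}$ and expectation $M$, and let $r_i$ be its row sums. Br\'egman's inequality \cite{Bregman} states that $\mathrm{per}(X)\leq\prod_i(r_i!)^{1/r_i}$, a factor being zero if $r_i=0$. From $r!\leq er^{r+1/2}e^{-r}$ and from $e^t\leq1+2t$ for $t\in[0,1]$, we get $(r!)^{1/r}\leq(r+2+\log m)/e$ for $1\leq r\leq m$. The rows are independent and $m!\geq(m/e)^m$, so
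\begin{equation*}
    \frac{\mathrm{per}(M)}{m!}=\frac{\mathbb E\,\mathrm{per}(X)}{m!}\leq\prod_{i=1}^m\frac{\mathbb Er_i+2+\log m}{m}.
\end{equation*}
We conclude by applying $t\leq e^{t-1}$ to each factor.
\end{proof}

Suppose that $Y\subseteq\{1,\ldots,n\}$ is divided into $q$ parts, possibly empty. A pair $(i,j)$ is \textit{forbidden} if $i\leq j$ and both lie in the same part. A permutation $\pi$ of $Y$ is \textit{descending} if no pair $(i,\pi(i))$ is forbidden.

\begin{lemma}\label{lem:descending}
Let $m\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item If $|Y|=m$, a uniformly random permutation of $Y$ is descending with probability at most $e^2m\exp(-m/(2q))$.
    \item If $Y$ is $*$-stable and $|Y|=2m$, a uniformly random signed permutation of $Y$ is descending with probability at most $e^2m\exp(-m/q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_q$ be the sizes of the parts. In (i) there are at least $\sum b_k^2/2\geq m^2/(2q)$ forbidden pairs, and we apply Lemma \ref{lem:permanent}.

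In (ii), choose representatives $i_1,\ldots,i_m$ of the orbits of $*$ on $Y$. Let $M_{rs}$ be half the number of $j\in\{i_s,i_s^*\}$ such that neither $(i_r,j)$ nor $(i_r^*,j^*)$ is forbidden. The probability is $\mathrm{per}(M)/m!$, and $2\sum(1-M_{rs})$ is the number of orbits of $*$ on $Y\times Y$ which contain a forbidden pair. Since $*$ reverses the order, this number is
\begin{equation*}
    m+\sum_k\binom{b_k}2=\frac12\sum_kb_k^2\geq\frac{2m^2}q.
\end{equation*}
Lemma \ref{lem:permanent} applies again.
\end{proof}

In the opposite direction, we use the switching argument of Erd\H os and Spencer \cite{ES}, adapted to signed permutations.

\begin{lemma}\label{lem:switching}
Let $Y$ be $*$-stable with $|Y|=2m$, and let $\mathcal F\subset Y\times Y$ be a union of $z$ orbits of $*$. Assume that each row and each column contains at most $\Delta$ elements of $\mathcal F$, where $\Delta\leq m-2$. The probability that a uniformly random signed permutation $\pi$ of $Y$ has no pair $(i,\pi(i))$ in $\mathcal F$ is at least
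\begin{equation*}
    \Big(1-\frac1{2m-2-2\Delta}\Big)^z.
\end{equation*}
\end{lemma}

\begin{proof}
Let $X$ be the set of signed permutations avoiding a given $*$-stable subset of $\mathcal F$, and fix $i,j\in Y$. For $\pi\in X$ with $\pi(i)=j$, there are at least $2m-2-2\Delta$ elements $k\notin\{i,i^*\}$ such that $(i,\pi(k))$ and $(k,j)$ lie outside $\mathcal F$. For each of them, $\pi'=\pi\circ(i\ k)(i^*\ k^*)$ belongs to $X$. Moreover $\pi'$ determines $k=\pi'^{-1}(j)$, and hence $\pi$. Thus the proportion of $\pi\in X$ with $\pi(i)=j$ is at most $1/(2m-2-2\Delta)$. The result follows by excluding the orbits in $\mathcal F$ one at a time.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $P_g\leq\exp(-(1-o(1))\sqrt{2g\log g})$.
\end{proposition}

\begin{proof}
Let $\pi$ be exceptional, with admissible lift $w$. Then $\eta(w)\neq0$, so the set $A$ on which $\eta(w)$ is positive is non-empty, closed, and disjoint from $A^*$. Let $Y$ be the complement of $A\cup A^*$, and put
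\begin{equation*}
    a=|A|,\qquad k=|\{i\in A\mid\pi(i)<i\}|,\qquad t=a/k.
\end{equation*}
The set $A$ splits into $k$ maximal increasing chains $i<\pi(i)<\pi^2(i)<\cdots$. Let $i_1<\cdots<i_h$ be the shortest one, with $i_1$ minimal in case of a tie. Then $h\leq t$, and removing this chain cuts $\{1,\ldots,n\}$ into $h+1$ intervals. Suppose that $i<\pi(i)$ lie in the same interval. Then $i$ is nested in one of the $i_j$, or in $\pi^{-1}(i_1)-n$ if the interval is the first one. As $A$ is closed, this forces $i\in A$. Hence $\pi$ is descending on $A^*$ and on $Y$, for the partitions induced by these intervals.

For each $a$, there are $2^a\binom ga$ subsets $A$ of size $a$ with $A\cap A^*=\emptyset$, and each is stable under a random $\pi$ with probability $1/(2^a\binom ga)$. There are at most $g^2$ pairs $(a,k)$. It therefore suffices to fix $A$ and $k$, to condition on $\pi(A)=A$, and to bound the probability of the situation above uniformly in $A$ and $k$. Under this conditioning, $\pi|_A$ is a uniform permutation, and so is $\pi|_{A^*}$. The restriction $\pi|_Y$ is a uniform signed permutation independent of them.

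Assume first that $t\leq10$. There are at most $(n+1)^{10}$ possible chains, and one of $a$ and $g-a$ is at least $g/2$. Applying Lemma \ref{lem:descending} to $A^*$ or to $Y$, we bound the probability by $(n+1)^{10}e^2g\exp(-g/44)$, which is small enough.

Assume now that $t>10$. The number of permutations $\rho$ of $A$ with exactly $k$ indices such that $\rho(i)\leq i$ is an Eulerian number. It also counts the permutations with $k$ increasing runs, so it is at most $k^a$. The condition on $\pi|_A$ thus has probability at most $k^a/a!\leq(e/t)^a$. This is small enough if $a>g^{2/3}$. If $a\leq g^{2/3}$, we use that the chain depends only on $\pi|_A$, and we apply Lemma \ref{lem:descending} (ii) to $Y$. Since $t\leq a$, the probability is at most $e^2g\exp(-\phi(t))$, where
\begin{equation*}
    \phi(t)=t\log(t/e)+\frac{g-g^{2/3}}{t+1}.
\end{equation*}
For $t\leq\sqrt g/\log g$, we have $\phi(t)\geq(1-o(1))\sqrt g\log g$. For larger $t$, we have uniformly
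\begin{equation*}
    \phi(t)\geq(1-o(1))\Big(\frac{t\log g}2+\frac gt\Big)\geq(1-o(1))\sqrt{2g\log g}.\qedhere
\end{equation*}
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $P_g\geq\exp(-(1+o(1))\sqrt{2g\log g})$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$, let $g$ be large, and put
\begin{equation*}
    h=\left\lceil\sqrt{2g/\log g}\right\rceil,\qquad d=(1+\varepsilon)n/h,\qquad m=g-h.
\end{equation*}
For $j=1,\ldots,h$, choose an integer $i_j$ with $(j-1)n/h<i_j\leq(j-1+\varepsilon)n/h$, different from $i_1^*,\ldots,i_{j-1}^*$. Since $h=o(n/h)$, this produces at least $(\varepsilon n/(2h))^h$ sets $A=\{i_1,\ldots,i_h\}$ with $A\cap A^*=\emptyset$. Consecutive points of $A$ on the circle $\Z/n\Z$ are at distance at most $d$. We call the open arcs between them the gaps.

A random signed permutation $\pi$ has $(i_1\ \cdots\ i_h)$ as a cycle with probability at least $n^{-h}$. Given this event, $\pi$ is uniform on the complement $Y$ of $A\cup A^*$. Let $\mathcal F$ be the smallest $*$-stable subset of $Y\times Y$ containing the diagonal, and containing every pair $(i,j)$ such that the forward arc from $i$ to $j$ lies in a gap. Its rows and columns have at most $2d$ elements. If the gaps contain $b_1,\ldots,b_h$ points of $Y$, then $\mathcal F$ consists of at most $m+\sum\binom{b_j}2=\frac12\sum b_j^2\leq md$ orbits. As $d=o(m)$, Lemma \ref{lem:switching} shows that $\pi|_Y$ avoids $\mathcal F$ with probability at least $\exp(-(1+o(1))d/2)$.

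We claim that such a $\pi$ is exceptional. It has no fixed point, so let $w$ be its admissible lift. If $l$ is nested in an integer whose class lies in $A$, then the arc from $l$ to $w(l)$ lies in a gap. This is impossible for $l\in A$, and it is excluded for $l\in Y$ by the choice of $\mathcal F$. It is also impossible for $l\in A^*$, where $w(l)-l\geq n-d>d$. Hence $A$ is closed. Since $\theta(A)=1<h/2$, the claim follows from Theorem \ref{thm:siegel} (i).

A permutation has at most $n$ cycles, so it arises from at most $n$ sets $A$. Therefore
\begin{equation*}
    -\log P_g\leq\log n+h\log(2h/\varepsilon)+(1+\varepsilon+o(1))\frac gh=\Big(1+\frac\varepsilon2+o(1)\Big)\sqrt{2g\log g},
\end{equation*}
and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We have $D_g-N_g=2^gg!\,P_g$, while $D_g\sim e^{-1/2}2^gg!$ and $|\Adm|\sim e^{1/2}2^gg!$. The theorem follows from Propositions \ref{prop:upper} and \ref{prop:lower}.
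\end{proof}

\section{An application to strata with constant Newton point}\label{sec:constant}

We return to the setting of Section \ref{sec:setting}, and again write $f=w\sigma$. Let $R_K(w)$ be the smallest subgroup of $W_a$ which is normalized by $f$, contains $K$, and contains the reflection in the wall of every $a\in\Inv(w)$ such that $\bar a(\nu_w)=0$. We abbreviate $R_\emptyset(w)$ to $R(w)$.

\begin{theorem}\label{thm:single}
The double coset $\mathcal K\dot w\mathcal K$ is contained in a single $\sigma$-conjugacy class if and only if
\begin{equation}\label{eq:single}
    \nu_w\in C_K(w)\quad\text{and}\quad R_K(w)\text{ is finite}.
\end{equation}
\end{theorem}

For $K=\emptyset$ and $\nu_w=0$, this is the criterion by the $\sigma$-support of \cite{GHN19} Proposition 5.6. For $K=\emptyset$ in general, one could also reduce to that case through the Levi correspondence of \cite{Schremmer}. We give a direct proof.

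\begin{proof}
Write $\nu=\nu_w$ and $\eta=\eta_K(w)$. If $B_K(w)=\{[\dot w]\}$, then $\eta$ and $\nu$ have the same norm by Theorem \ref{thm:main}. Since $\eta$ is the projection of $\nu$ onto a convex cone, we have $\|\nu\|^2=\|\eta\|^2+\|\nu-\eta\|^2$, so $\nu=\eta$. Thus both sides of the equivalence imply that $\nu\in C_K(w)$.

We first treat $K=\emptyset$, by induction on $\ell(w)$. By Lemma \ref{lem:moves} (iii) and \eqref{eq:orbits}, both sides are invariant under the moves $w\mapsto sw\sigma(s)$ which preserve the length. If $w=ux$ is as in Lemma \ref{lem:end}, both sides hold, with $R(w)\subseteq W_J$. So we may assume that $w'=sw\sigma(s)$ has length $\ell(w)-2$, and that $\nu\in C(w)$. By Lemma \ref{lem:moves} (iv), we have $\bar a_s(\nu)=0$, hence $\nu_{w'}=\nu$, and $\nu$ lies in $C(w')$ and in $C(sw)$. Recall that
\begin{equation*}
    \Inv(w)=\{-a_s\}\sqcup s\Inv(sw),\qquad \Inv(sw)=\{sfa_s\}\sqcup\Inv(w').
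\end{equation*}
In particular $s\in R(w)$, and $R(w')\subseteq R(w)$. We claim that
\begin{equation}\label{eq:sameR}
    \nu_{sw}=\nu\implies R(sw)=R(w).
\end{equation}
Indeed, $R(sw)$ then contains the reflection $(sf)s(sf)^{-1}$ attached to $sfa_s$. Being normalized by $sf$, it contains $s$. Thus both groups contain $s$ and are normalized by $f$ and $sf$, and each contains the reflections defining the other.

If $R(w)$ is finite, then $\nu_{sw}=\nu$ by Lemma \ref{lem:finite}. By \eqref{eq:sameR} and the induction hypothesis, $B(w')$ and $B(sw)$ each consist of one class, with Newton point $\nu^+$. Hence $B(w)=\{[\dot w]\}$. Conversely, suppose that $B(w)=\{[\dot w]\}$. Then $B(sw)=\{[\dot w]\}$, so $\|\nu_{sw}\|=\|\nu\|$. Lemma \ref{lem:sum} and Lemma \ref{lem:moves} (i) give $(\nu_{sw},\nu)=(\nu,\nu)$, whence $\nu_{sw}=\nu$. By \eqref{eq:sameR} and the induction hypothesis, $R(w)$ is finite.

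Now let $K$ be arbitrary, and assume \eqref{eq:single}. Let $y=sw$ or $y=w\sigma(s)$ with $s\in K$. Then $y\sigma\in R_K(w)f$, so $\nu_y=\nu$ by Lemma \ref{lem:finite}, and $R_K(y)\subseteq R_K(w)$ by \eqref{eq:left} and \eqref{eq:right}. By iteration, \eqref{eq:single} holds for every $y\in W_KwW_K$, with $\nu_y=\nu$. The Iwahori case gives $B(y)=\{[\dot w]\}$ for all these $y$, so $B_K(w)=\{[\dot w]\}$.

Conversely, suppose that $B_K(w)$ has one element, and let $y$ have maximal length in $W_KwW_K$. We have $\nu_y\in C_K(y)$, and $-a_s\in\Inv(y)$ for all $s\in K$. Hence $R_K(y)=R(y)$, which is finite by the Iwahori case. Thus \eqref{eq:single} holds for $y$, and by the previous paragraph it holds for $w$.
\end{proof}

On a Shimura variety satisfying the axioms of \cite{HR}, the Newton strata meeting the KR stratum of $W_KwW_K$ are indexed by $B_K(w)$, and those meeting the EKOR stratum of $w$ are indexed by $B(w)$, see \cite{GHN19} Lemma 7.6. Theorem \ref{thm:main} therefore gives the smallest Newton stratum met by any KR or EKOR stratum, and Theorem \ref{thm:single} decides whether it is the only one.

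\end{document}
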